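\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Minkowski's bound over function fields]{Minkowski's bound is sharp for totally real function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11R58; Secondary 11R29, 11H46, 11R52}
\keywords{Minkowski bound, ideal class, function field, division algebra}

\begin{abstract}
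Einsiedler, Lindenstrauss, Michel and Venkatesh conjectured that, for totally real number fields of a fixed degree $n\ge 3$ and discriminant $D$, every ideal class contains an ideal of norm $o(\sqrt D)$. We disprove the analogue over $\F_q(t)$ for every $q$ and every $n\ge 3$. When $q$ is an $n$th power, infinitely many totally real fields of degree $n$ attain Minkowski's bound exactly.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a number field with ring of integers $\cO_E$ and absolute discriminant $D_E$. For an ideal class $C$ of $\cO_E$, let $m(C)$ be the least norm of an integral ideal in $C$. Minkowski proved that $m(C)$ is at most a constant times $\sqrt{D_E}$. Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV} predicted that higher rank unit groups force an improvement.

\begin{conj}\label{conj}
Fix $n\ge 3$. As $E$ ranges over totally real number fields of degree $n$, one has $\max_C m(C)=o(\sqrt{D_E})$.
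\end{conj}

Using the measure classification of Einsiedler--Katok--Lindenstrauss \cite{EKL}, they showed that exceptions are very rare. For any $\delta,\varepsilon>0$, only $O(X^{\varepsilon})$ of these fields with $D_E\le X$ have a class with $m(C)\ge\delta\sqrt{D_E}$.

We settle the corresponding problem over function fields. Let $\F$ be the field with $q$ elements, and put
\[
R=\F[t],\qquad L=\F(t),\qquad \K=\F(\!(t^{-1})\!),\qquad |x|=q^{\deg x}.
\]
An extension $E/L$ of degree $n$ is \emph{totally real} if $E\otimes_L\K\cong\K^n$. Let $\cO_E$ be the integral closure of $R$ in $E$ and let $D_E=|\disc(\cO_E/R)|$. The norm of a nonzero ideal is its index in $\cO_E$, and $m(C)$ is defined as before. If $E$ has genus $g$, Minkowski's bound takes the form
\begin{equation}\label{eq;mink}
m(C)\le q^{g}=q^{1-n}\sqrt{D_E}.
\end{equation}
We recall the proof in Lemma \ref{lem;mink}.

\begin{thm}\label{thm;main}
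Let $q$ be a prime power and let $n\ge 3$. There are $c,\delta>0$ with the following property. For all large $X$ there are at least $cX^{1/(2n)}$ pairwise non-isomorphic totally real extensions $E/L$ of degree $n$, with Galois group $S_n$ and $D_E\le X$, such that $\cO_E$ has an ideal class $C$ with
\[
m(C)\ge\delta\sqrt{D_E}.
\]
Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $q$ is an $n$th power, one can take $\delta=q^{1-n}$. Thus equality holds in \eqref{eq;mink}.
\item If $q\ge 2n$, or if $n=3$ and $q\ge 3$, one can take $\delta=q^{-n(n-1)/2}$. Thus $m(C)\ge q^{\,g-(n-1)(n-2)/2}$.
\end{enumerate}
\end{thm}

Here the Galois group is that of the normal closure, so there is no field strictly between $L$ and $E$. The theorem shows that both Conjecture \ref{conj} and the bound $O(X^\varepsilon)$ fail over every $\F(t)$. It says nothing about Conjecture \ref{conj} for number fields. The proof needs a proper subfield of the ground field, and $\Q$ has none.

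Failures of higher rank rigidity over finite fields were found by Adiceam--Nesharim--Lunnon \cite{ANL} and Lai--Sprang \cite{LS}. They disproved the $t$-adic Littlewood conjecture in characteristic $3$ and in all odd characteristics, respectively. Their examples are individual Laurent series, and do not provide ideal classes of maximal orders.

Our proof starts from a subfield $k\subset L$ of index $n$ and a central division algebra $B$ over $k$ of degree $n$ which is split by $L$. If $E_0\subset B$ is a suitable maximal subfield, then $E=E_0\otimes_kL$ has a fractional ideal on which a maximal order of $B$ acts. Every nonzero element of this ideal generates a submodule of finite index. Comparing covolumes bounds its norm from below, with a loss that depends only on $B$ and $L/k$.

The idea of using a group that is anisotropic over a subfield has earlier sources. For the extension $\Q(i)/\Q$ it gives circles of badly approximable complex numbers, see Bosma--Gruenewald \cite{BG} and Hines \cite{Hines}. Groups over closed subfields of $\K$ occur in the measure classification of Einsiedler--Lindenstrauss--Mohammadi \cite{ELM}. Part (i) is close in spirit to Drinfeld's vanishing lemma for shtukas, see \cite{Mumford}. We use none of these results.

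\section{Minkowski's Bound and Descent to a Subfield}

We first prove \eqref{eq;mink}. We then choose the subfield $k$ and describe the fields $E$ to be used.

\begin{lem}\label{lem;mink}
Let $E/L$ be totally real of degree $n$ and genus $g$. Then $D_E=q^{2g+2n-2}$, and $m(C)\le q^g$ for every ideal class $C$ of $\cO_E$.
\end{lem}

\begin{proof}
The extension is separable and unramified at infinity, and its infinite places have degree one. So the constant field of $E$ is $\F$, and the first assertion is the Riemann--Hurwitz formula. Represent $C$ by a divisor supported at the finite places, and add a multiple of an infinite place to make the degree $g$. By the Riemann--Roch theorem the result is equivalent to an effective divisor. The finite part of that divisor is an integral ideal in $C$ of norm at most $q^g$.
\end{proof}

Fix $n\ge 3$. We choose a subfield $\F_0\subset\F$ with $q_0$ elements, a polynomial $T\in R$, and elements $b_1,\dots,b_n\in R$ in one of two ways.
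\begin{enumerate}[label=(\alph*)]
\item Here $q=q_0^n$ and $T=t$, and $b_1,\dots,b_n$ is a basis of $\F$ over $\F_0$.
\item Here $\F_0=\F$, the polynomial $T$ is monic and irreducible of degree $n$, and $b_j=t^{j-1}$.
\end{enumerate}
Choice (b) is possible for every $q$. Put
\[
R_0=\F_0[T],\qquad k=\F_0(T),\qquad \K_0=\F_0(\!(T^{-1})\!)\subset\K ,
\]
and normalize the absolute value $|\cdot|_0$ of $\K_0$ by $|T|_0=q_0$.

In both cases $L/k$ is separable of degree $n$; in case (b) this holds because $dT/dt\ne0$. The $b_j$ form a basis of $R$ over $R_0$ and of $\K$ over $\K_0$. For $x,x_1,\dots,x_n\in\K_0$ we have
\begin{equation}\label{eq;abs}
|x|=|x|_0^{\,n},\qquad \Big|\sum_{j=1}^n x_jb_j\Big|=\max_j|x_j|\,|b_j| .
\end{equation}
In case (a) the second identity holds because the $b_j$ are independent over the residue field of $\K_0$. In case (b) it holds because the nonzero terms have distinct degrees modulo $n$.

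\begin{lem}\label{lem;inert}
There are two distinct monic primes $P_1,P_2$ of $R_0$ which remain prime in $R$. In case (a) they can be taken of degree one in $T$. The same is true in case (b), for a suitable $T$, if $q\ge 2n$ or if $n=3$ and $q\ge 3$.
\end{lem}

\begin{proof}
In case (a) take $t$ and $t+1$. In case (b) take $P_1=T$. This prime is unramified in $L$, and its Frobenius class in the normal closure of $L/k$ consists of $n$-cycles. By the Chebotarev density theorem \cite[Chapter 9]{Rosen}, infinitely many primes have the same Frobenius class. Any of them other than $P_1$ can serve as $P_2$.

For the last assertion we need two monic irreducible polynomials of degree $n$ which differ by a nonzero constant. They exist as soon as there are more than $q^{n-1}$ monic irreducibles of degree $n$. If $q\ge 2n$, the number of these is at least
\[
\frac{q^n-2q^{n/2}}{n}>\frac{q^n}{2n}\ge q^{n-1}.
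\]
If $n=3$, it equals $(q^3-q)/3$, which exceeds $q^2$ for $q\ge4$. For $n=q=3$ take $t^3-t\pm1$.
\end{proof}

We fix such primes $P_1,P_2$ and set
\begin{equation}\label{eq;delta}
\delta=\frac{|b_1\cdots b_n|}{|P_1P_2|^{(n-1)/2}} .
\end{equation}

\begin{de}\label{de;adm}
An extension $E_0/k$ of degree $n$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $E_0\otimes_k\K_0\cong\K_0^n$.
\item $P_1$ and $P_2$ are inert in $E_0$.
\item No prime of $R_0$ ramifies in both $E_0$ and $L$.
\item $E=E_0\otimes_kL$ is a field.
\end{enumerate}
We write $\cO_0$ for the integral closure of $R_0$ in $E_0$.
\end{de}

\begin{lem}\label{lem;max}
If $E_0$ is admissible, then $E/L$ is totally real of degree $n$, and
\[
\cO_E=\cO_0\otimes_{R_0}R,\qquad D_E=|\disc(\cO_0/R_0)|_0^{\,n}.
\]
\end{lem}

\begin{proof}
The first assertion follows from (1) and (4). The ring $\cO_0\otimes_{R_0}R$ is finite over $R$ and has fraction field $E$. Localize at a prime of $R_0$. By (3), one of $\cO_0$ and $R$ becomes \'etale over the local ring. The tensor product is then \'etale over the other factor, which is a Dedekind ring, and so it is integrally closed. Hence $\cO_0\otimes_{R_0}R=\cO_E$. In particular an $R_0$-basis of $\cO_0$ is an $R$-basis of $\cO_E$, and the formula for $D_E$ follows from \eqref{eq;abs}.
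\end{proof}

\section{Ideals with an Action of a Division Algebra}

This section is devoted to the following statement.

\begin{thm}\label{thm;class}
Let $E_0/k$ be admissible, let $E=E_0\otimes_kL$, and let $\delta$ be as in \eqref{eq;delta}. Then $\cO_E$ has an ideal class $C$ with $m(C)\ge\delta\sqrt{D_E}$.
\end{thm}

We need three standard facts about central simple algebras over global fields, see \cite[\S\S10, 25, 28, 32]{Reiner} and \cite[Chapter XIII]{Weil}.
\begin{enumerate}[label=(B\arabic*)]
\item There is a central division algebra $B$ over $k$, of dimension $n^2$, whose local invariants are $1/n$ at $P_1$, $-1/n$ at $P_2$, and $0$ at all other places. In particular $B\otimes_k\K_0\cong M_n(\K_0)$.
\item An extension of $k$ of degree $n$ in which $P_1$ and $P_2$ are inert splits $B$ and embeds in $B$.
\item Every $R_0$-subalgebra of $B$ which is finitely generated as a module lies in a maximal $R_0$-order. The discriminant of a maximal order, with respect to the reduced trace form, is generated by $(P_1P_2)^{n(n-1)}$.
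\end{enumerate}

Fix an admissible field $E_0$. By (B2) we may regard it as a subfield of $B$. By (B3) we may choose a maximal order $\cM\supset\cO_0$. Applying (B2) to $L$ gives $B\otimes_kL\cong M_n(L)$. Let $V$ be a simple module over this algebra. It has dimension $n$ over $L$, and hence dimension one over the subfield $E=E_0\otimes_kL$. Choose a nonzero $v_0\in V$ and put
\[
\Lambda=(\cM\otimes_{R_0}R)\,v_0 .
\]
This is a finitely generated $R$-module which spans $V$. It is stable under $\cM$. By Lemma \ref{lem;max} it is also stable under $\cO_E$.

Next we choose coordinates at infinity. By Definition \ref{de;adm}(1), the algebra $E_0\otimes_k\K_0$ is spanned by $n$ nonzero orthogonal idempotents. So we can choose the isomorphism $B\otimes_k\K_0\cong M_n(\K_0)$ to carry it onto the diagonal matrices. Extending scalars gives $B\otimes_k\K\cong M_n(\K)$, and we identify the module $V\otimes_L\K$ with the space $\K^n$ of column vectors. In these coordinates:
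\begin{itemize}
\item $\Lambda$ is an $R$-lattice in $\K^n$;
\item $\cM$ is an $R_0$-lattice in $M_n(\K_0)$, acting by matrix multiplication;
\item $x\in E$ acts by $\operatorname{diag}(\sigma_1(x),\dots,\sigma_n(x))$, where the $\sigma_i$ are the $n$ embeddings of $E$ in $\K$ over $L$.
\end{itemize}

For $v\in\K^n$ with entries $v_1,\dots,v_n$, write $v_i=\sum_jv_{ij}b_j$ with $v_{ij}\in\K_0$, and put $[v]=(v_{ij})$. The map $v\mapsto[v]$ is a $\K_0$-linear isomorphism $\K^n\to M_n(\K_0)$ which takes $R^n$ onto $M_n(R_0)$. It satisfies
\begin{equation}\label{eq;equiv}
[xv]=x[v]\qquad\text{for }x\in M_n(\K_0).
\end{equation}
We normalize the Haar measures on the two spaces so that $R^n$ and $M_n(R_0)$ have covolume one. Then $v\mapsto[v]$ preserves measure.

\begin{lem}\label{lem;covol}
We have $\covol(\cM)=|P_1P_2|^{(n-1)/2}$.
\end{lem}

\begin{proof}
The reduced trace of $B$ is the restriction of the trace of $M_n(\K_0)$. On the standard basis of $M_n(R_0)$ the form $(x,y)\mapsto\operatorname{tr}(xy)$ has Gram determinant $\pm1$. Hence $\covol(\cM)^2$ is the value of $|\cdot|_0$ on the Gram determinant of a basis of $\cM$. By (B3) and \eqref{eq;abs},
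\[
\covol(\cM)^2=|P_1P_2|_0^{\,n(n-1)}=|P_1P_2|^{\,n-1}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem;product}
Every nonzero $v\in\Lambda$ satisfies $|v_1\cdots v_n|\ge\delta\,\covol(\Lambda)$.
\end{lem}

\begin{proof}
Since $B$ is a division algebra, the map $x\mapsto xv$ is injective on $\cM$. Both $\cM$ and $\Lambda$ are free of rank $n^2$ over $R_0$, so $\cM v$ has finite index in $\Lambda$. In particular $\cM v$ is a lattice, and
\begin{equation}\label{eq;index}
\covol(\Lambda)\le\covol(\cM v).
\end{equation}
By \eqref{eq;equiv}, the image of $\cM v$ in $M_n(\K_0)$ is $\cM[v]$. Right multiplication by $[v]$ is a $\K_0$-linear map of $M_n(\K_0)$ with determinant $(\det[v])^n$. Therefore
\begin{equation}\label{eq;det}
\covol(\cM v)=\big|\det[v]\big|_0^{\,n}\covol(\cM)=\big|\det[v]\big|\,\covol(\cM).
\end{equation}
By \eqref{eq;abs} we have $|v_{ij}|\le|v_i|/|b_j|$. Expanding the determinant and using the ultrametric inequality, we obtain
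\begin{equation}\label{eq;hadamard}
\big|\det[v]\big|\le\frac{|v_1\cdots v_n|}{|b_1\cdots b_n|}.
\end{equation}
Now \eqref{eq;index}, \eqref{eq;det}, \eqref{eq;hadamard} and Lemma \ref{lem;covol} give $\covol(\Lambda)\le\delta^{-1}|v_1\cdots v_n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;class}]
An $E$-linear isomorphism $V\cong E$ identifies $\Lambda$ with a fractional ideal of $\cO_E$. Let $C$ be the class of its inverse. The integral ideals in $C$ are the ideals $v\Lambda^{-1}$ with $0\ne v\in\Lambda$. Since $\cO_E$ is a Dedekind ring, the norm of $v\Lambda^{-1}$ is $[\Lambda:\cO_Ev]$.

The image of $\cO_E$ under $(\sigma_1,\dots,\sigma_n)$ is a lattice in $\K^n$ of covolume $\sqrt{D_E}$. The lattice $\cO_Ev$ is obtained from it by multiplying the $i$th coordinate by $v_i$. So Lemma \ref{lem;product} gives
\[
[\Lambda:\cO_Ev]=\frac{|v_1\cdots v_n|\,\sqrt{D_E}}{\covol(\Lambda)}\ge\delta\sqrt{D_E}.\qedhere
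\]
\end{proof}

\section{Existence of Many Admissible Fields}

It remains to construct admissible fields and to count them. We do this by imposing local conditions on a defining polynomial.

For each partition $\lambda$ of $n$, choose a prime $Q_\lambda$ of $R_0$ which splits completely in $L$, and a monic separable polynomial $f_{Q_\lambda}\in(R_0/Q_\lambda)[y]$ whose irreducible factors have the parts of $\lambda$ as their degrees. We take the $Q_\lambda$ distinct. This is possible because infinitely many primes split completely in $L$, and such a polynomial exists over every large enough finite field.

Let $S$ be the finite set consisting of the $Q_\lambda$, the primes $P_1,P_2$, and the primes of $R_0$ which ramify in $L$. For each $P\in S$ other than the $Q_\lambda$, choose a monic irreducible $f_P\in(R_0/P)[y]$ of degree $n$.

Let $\mathfrak o=\F_0[\![T^{-1}]\!]$ and fix distinct $z_1,\dots,z_n\in\mathfrak o$. By Hensel's lemma there is $N\ge1$ such that every monic polynomial of degree $n$ in $\mathfrak o[y]$ which is congruent to $\prod_i(y-z_i)$ modulo $T^{-N}$ has $n$ distinct roots in $\mathfrak o$.

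For $\ell\ge1$, let $\cP_\ell$ be the set of polynomials
\[
f(y)=y^n+a_1y^{n-1}+\dots+a_n,\qquad a_i\in R_0,\quad \deg_Ta_i\le i\ell,
\]
such that $f\equiv f_P \pmod P$ for all $P\in S$, and
\[
T^{-n\ell}f(T^\ell y)\equiv\prod_{i=1}^n(y-z_i)\pmod{T^{-N}} .
\]
These conditions fix the coefficients of $T^{i\ell},\dots,T^{i\ell-N+1}$ in $a_i$, together with the residue of $a_i$ modulo $\prod_{P\in S}P$. Hence there is $c_1>0$ such that, for all large $\ell$,
\begin{equation}\label{eq;count}
\#\cP_\ell=c_1\,q_0^{\,\ell n(n+1)/2}.
\end{equation}
Put $X_\ell=q_0^{\,\ell n^2(n-1)}$.

\begin{lem}\label{lem;poly}
Let $f\in\cP_\ell$. Then $E_0=k[y]/(f)$ is an admissible field. The extension $E=L[y]/(f)$ of $L$ has Galois group $S_n$, and $D_E\le X_\ell$.
\end{lem}

\begin{proof}
The polynomial $f$ has $n$ distinct roots in $T^\ell\mathfrak o$, which gives condition (1) of Definition \ref{de;adm}.

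A prime of $R$ above $Q_\lambda$ has residue field $R_0/Q_\lambda$. So the Galois group of $f$ over $L$ contains an element of cycle type $\lambda$, for every $\lambda$. A proper subgroup of a finite group cannot meet every conjugacy class. Therefore the Galois group is $S_n$. In particular $f$ is irreducible over $L$, which gives (4).

Conditions (2) and (3) hold because $f$ is irreducible, and hence separable, modulo $P_1$, $P_2$ and every prime which ramifies in $L$.

Finally, $\disc(\cO_0/R_0)$ divides $\disc f$, and $|\disc f|_0\le q_0^{\,\ell n(n-1)}$. So $D_E\le X_\ell$ by Lemma \ref{lem;max}.
\end{proof}

\begin{lem}\label{lem;mult}
There is $c_2>0$, depending only on $n$, such that each extension $E/L$ is isomorphic to $L[y]/(f)$ for at most $c_2\,q_0^{\,n(\ell+1)}$ polynomials $f\in\cP_\ell$.
\end{lem}

\begin{proof}
We may assume that there is at least one such $f$. Then $E/k$ is separable of degree $n^2$, so it has at most $c_2$ intermediate fields. Each such $f$ is the minimal polynomial over $k$ of an element $\alpha\in E$. This element is integral over $R_0$, and its $n$ conjugates lie in $T^\ell\mathfrak o$.

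Fix the intermediate field $E_0=k(\alpha)$. Its $n$ embeddings in $\K_0$ send $\alpha$ to an element of $(T^\ell\mathfrak o/T^{-1}\mathfrak o)^n$, a set of size $q_0^{\,n(\ell+1)}$. If $\alpha$ and $\alpha'$ have the same image, then $N_{E_0/k}(\alpha-\alpha')$ lies in $R_0\cap T^{-1}\mathfrak o=\{0\}$, and so $\alpha=\alpha'$. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;main}]
Make one of the choices (a) and (b), and define $\delta$ by \eqref{eq;delta}. By \eqref{eq;count} and Lemma \ref{lem;mult}, for large $\ell$ the polynomials in $\cP_\ell$ define at least
\[
c_1c_2^{-1}q_0^{-n}\,q_0^{\,\ell n(n-1)/2}=c_1c_2^{-1}q_0^{-n}\,X_\ell^{1/(2n)}
\]
non-isomorphic extensions $E/L$. By Lemmas \ref{lem;max} and \ref{lem;poly}, each is totally real of degree $n$, has Galois group $S_n$, and satisfies $D_E\le X_\ell$. By Theorem \ref{thm;class}, each has an ideal class $C$ with $m(C)\ge\delta\sqrt{D_E}$. The ratio $X_{\ell+1}/X_\ell$ does not depend on $\ell$, so the first assertion holds for all large $X$.

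For (i), use choice (a) with $P_1=t$ and $P_2=t+1$. Then $|b_j|=1$ and $|P_1P_2|=q^2$, so $\delta=q^{1-n}$. Together with Lemma \ref{lem;mink} this gives $m(C)=q^g$.

For (ii), use choice (b) with $P_1$ and $P_2$ of degree one in $T$, as provided by Lemma \ref{lem;inert}. Then $|b_1\cdots b_n|=q^{n(n-1)/2}$ and $|P_1P_2|=q^{2n}$, so $\delta=q^{-n(n-1)/2}$. Since $\sqrt{D_E}=q^{g+n-1}$, we get $m(C)\ge q^{\,g-(n-1)(n-2)/2}$.
\end{proof}

\end{document}
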